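\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title[Admission without Ranking]{Admission without Ranking: The Comparison Complexity of College Admissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much of its applicant pool must a college rank before a stable matching can be found? We study this question in the comparison model, where the corresponding question for marriage markets was posed by Gonczarowski, Nisan, Ostrovsky, and Rosenbaum. We show that the student-optimal stable matching of a market with $k$ colleges and $m$ acceptable pairs can be found deterministically with $O(m\log k)$ comparisons, whatever the capacities. The complexity is therefore $\Theta(m)$ for any fixed number of colleges, whereas sorting the priorities costs $\Theta(m\log m)$. When $n$ students submit their preferences and the colleges share a bounded number of merit lists, the complexity is $\Theta(n\log k)$ for all $k\le n$. If each student lists boundedly many colleges, the running time is also $O(m\log k)$. The upper bounds rest on a general result: any outcome that can be certified by comparing $N$ items with $K$ pivots can be computed with $O(N\log K)$ comparisons. We do not close the gap for one-to-one markets.
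\end{abstract}
\maketitle

\section{Introduction}

An admissions clearinghouse usually begins by asking each college to rank all of its applicants. Producing this ranking is costly when priorities reflect the judgment of a committee, and little of it is visible in the result. In the end, a college separates the students it would admit from those it would reject, and the order within each group does not affect stability. The difficulty is that \emph{the position of the dividing line is not known in advance}. It depends on the lines drawn by the other colleges, which in turn depend on it.

Deferred acceptance resolves this dependence through successive rejections. A rejection at one college can cause a rejection at a second, which can cause another at the first. Even with two colleges, such a chain can pass through most of the applicants in priority order. We ask whether the stable outcome can be found without learning that order.

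\subsection{Background}
Gonczarowski, Nisan, Ostrovsky, and Rosenbaum \cite{GNOR} proved that finding a stable marriage between $n$ men and $n$ women takes $\Omega(n^2)$ Boolean queries. Sorting all lists and running the algorithm of Gale and Shapley \cite{GS} takes $O(n^2\log n)$ comparisons, which is the order of the number of bits in the input. Their Open Problem 1.1 asks for the true number of pairwise comparisons. They point out that even an algorithm slightly sublinear in the input length would be of interest.

The same logarithmic gap arises in college admissions. With $m$ acceptable pairs, a proposed matching can be checked for stability with $O(m)$ comparisons, while sorting costs $O(m\log m)$. Storing each college's tentative admits in a heap does not help when capacities are proportional to the size of the market. This many-to-one version of the problem is our subject.

\section*{Overview of Results}

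We begin with a result that does not mention matching. A set of \emph{pivots} certifies an outcome if the outcome is determined by the comparisons that involve a pivot. Theorem \ref{thm:pivot} shows that if $K$ pivots always suffice, then the outcome can be computed with $O(N\log K)$ comparisons, where $N$ is the total length of the hidden lists. This is the cost of selecting $K$ order statistics whose ranks are given. Not knowing the ranks of the pivots thus costs only a constant factor.

We then show that the student-optimal stable matching is certified by at most one pivot per college, namely its best rejected applicant (Proposition \ref{prop:runner}). This gives a deterministic polynomial-time algorithm with $O(m\log k)$ comparisons, where $k$ is the number of colleges (Theorem \ref{thm:main}). Capacities do not enter the bound. When $k=m^{o(1)}$, the number of comparisons is sublinear in the number of bits needed to write down the priorities.

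Elementary lower bounds (Theorem \ref{thm:lower}) then determine the complexity in two settings. It is $\Theta(m)$ for every fixed number of colleges. It is $\Theta(n\log k)$, for every $k\le n$, when the preferences of the $n$ students are given and the colleges share a bounded number of merit lists.

Finally, the savings extend to running time. If each student lists at most $\ell$ colleges, the matching can be computed from unsorted data in deterministic time $O(\ell m\log k)$ (Theorem \ref{thm:time}). This is linear for fixed $k$.

These results fall short of the one-to-one problem as stated in \cite{GNOR}. There $k=n$, and our bound is again $O(n^2\log n)$. More generally, a gap of order $\log k$ remains between our bounds when every college has its own priority list.

Section \ref{sec:model} sets out the model. Section \ref{sec:pivot} treats pivots in general, and Section \ref{sec:stable} applies them to stable matching. Sections \ref{sec:lower} and \ref{sec:time} give the lower bounds and the running time. Section \ref{sec:lit} reviews earlier work and Section \ref{sec:concl} concludes. All proofs are in the Appendix.

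\section{Preliminaries}\label{sec:model}

\subsection{Markets}
There is a set $I$ of $n$ students and a set $S$ of $k\ge2$ colleges. College $s$ has $q_s\ge1$ seats. The set $E\subseteq I\times S$ of mutually acceptable pairs has size $m$, and every agent belongs to at least one pair. Each student strictly ranks her acceptable colleges and prefers each of them to being unmatched. We write $\ell\le k$ for the largest number of colleges acceptable to one student. Logarithms are to base two.

Priorities come from at most $k$ \textbf{merit lists}. A merit list is a set of students with a linear order. Each college uses one list, which contains all of its acceptable students. An \textbf{entry} is an occurrence of a student on a list, and $N$ is the total number of entries. A \textbf{profile} $\sigma$ specifies the order of every list.

Priorities are \textbf{separate} if each college has its own list, consisting of exactly its acceptable students. This is the usual college admissions model, and in it $N=m$. At the other extreme, all colleges use one list of the $n$ students, and $N=n$.

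A \textbf{matching} $\mu$ assigns each student $i$ to an acceptable college $\mu(i)$ or leaves her unmatched, and assigns a set $\mu(s)$ of at most $q_s$ students to college $s$. Let
\[
D_s(\mu)=\{i:(i,s)\in E\text{ and $i$ strictly prefers $s$ to $\mu(i)$}\}.
\]
This set does not depend on the profile.

\begin{definition}
A matching $\mu$ is \textbf{stable} if every college $s$ with $D_s(\mu)\neq\emptyset$ has $|\mu(s)|=q_s$ and ranks all of $\mu(s)$ above all of $D_s(\mu)$.
\end{definition}

Gale and Shapley \cite{GS} showed that there is a \textbf{student-optimal} stable matching, which every student weakly prefers to every other stable matching. We denote it by $\mu^\sigma$. With separate priorities, sorting followed by deferred acceptance computes it in $O(m\log m)$ time.

\subsection{Comparisons}
An algorithm knows $E$, the capacities, the membership of each list, and the list that each college uses. A \textbf{priority comparison} reveals which of two entries of one list is higher. A \textbf{preference comparison} reveals which of two colleges a student prefers. Running times refer to a random access machine with words of logarithmic length, on which a comparison takes unit time.

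We use the selection theorem of Blum, Floyd, Pratt, Rivest, and Tarjan \cite{BFPRT}. There is a constant $c$ such that any set $B$ of at least two entries of one list can be divided into its highest $\lceil |B|/2\rceil$ and lowest $\lfloor |B|/2\rfloor$ entries, deterministically, with at most $c|B|$ comparisons and in $O(|B|)$ time. We call this \textbf{splitting} $B$.

\section{Outcomes Certified by Few Pivots}\label{sec:pivot}

In this section, $F$ is an arbitrary function defined on all profiles.

\begin{definition}
Two profiles \textbf{agree on} a set $\Pi$ of entries if they give the same answer to every comparison that involves a member of $\Pi$. The set $\Pi$ is a \textbf{pivot set} for $F$ at $\sigma$ if $F(\tau)=F(\sigma)$ for every profile $\tau$ that agrees with $\sigma$ on $\Pi$.
\end{definition}

Suppose that $F$ has a pivot set of size at most $K$ at every profile, where $K\ge2$. Both the identities and the ranks of the pivots may vary with the profile.

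\subsection{The Token Procedure}
The procedure maintains a partition of each list into \textbf{blocks} of consecutive entries. The order of the blocks is known. A profile is \textbf{consistent} if it respects this order, so it may arrange the entries within each block arbitrarily. Initially, each list is a single block. Let
\[
b=\lceil N/K^2\rceil\qquad\text{and}\qquad h=\lceil\log b\rceil.
\]

\medskip\noindent\textbf{Stage 1.}
Split blocks with more than $b$ entries until none remains. If $b=1$, the profile is now known and the procedure ends.

\medskip\noindent\textbf{Stage 2.}
Give each block $B$ the \textbf{price} $\lceil h|B|/b\rceil$. Every block starts with no tokens, including those created later. While two consistent profiles have different values of $F$, perform the following \textbf{round}.
\begin{enumerate}
\item Choose any consistent profile, called the \textbf{trial}, and a pivot set of size at most $K$ at the trial.
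\item Place one token on each block that has at least two entries and contains one of these pivots.
\item Split each block whose number of tokens has reached its price.
\end{enumerate}
When all consistent profiles have the same value, return that value.

\medskip
The trial is only a guess, so choosing and evaluating it requires no comparisons. All comparisons are made in splits.

\begin{theorem}\label{thm:pivot}
If $F$ has a pivot set of size at most $K$ at every profile, where $K\ge2$, then the token procedure computes $F$ with at most
\[
cN\bigl(\lceil2\log K\rceil+16\bigr)=O(N\log K)
\]
comparisons.
\end{theorem}

The proof uses the fact that two consistent profiles with different values must have pivots in a common block of size at least two. A wrong trial therefore places a token on a block containing a pivot of the true profile, although we cannot tell which of its tokens does so. Prices limit the cost of the other tokens. If every marked block were split at once, the same analysis would give only $O(N\log K+N\log\log N)$.

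\section{The Student-Optimal Stable Matching}\label{sec:stable}

Fix the students' preferences. The usual cutoff of a college is its lowest-ranked admitted student. These cutoffs certify stability, but they do not certify student-optimality.

\begin{example}
There are two colleges, $s_1$ and $s_2$, with one seat each. Student $i_1$ prefers $s_2$ to $s_1$, student $i_2$ prefers $s_1$ to $s_2$, and student $i_3$ accepts only $s_1$. College $s_2$ ranks $i_2$ above $i_1$.

If $s_1$ has the order $i_1\succ i_3\succ i_2$, the student-optimal matching assigns $i_1$ to $s_1$ and $i_2$ to $s_2$. If $s_1$ has the order $i_1\succ i_2\succ i_3$, it assigns $i_1$ to $s_2$ and $i_2$ to $s_1$. Yet the two profiles agree on the entry of $i_1$ at $s_1$ and on the entry of $i_2$ at $s_2$.
\end{example}

The example suggests recording the best rejected applicant instead.

\begin{definition}
If $D_s(\mu^\sigma)\neq\emptyset$, the \textbf{runner-up} of college $s$ at $\sigma$ is the member of $D_s(\mu^\sigma)$ whom $s$ ranks highest. Let $\Pi(\sigma)$ consist of the entry of each runner-up on the list used by the corresponding college.
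\end{definition}

\begin{proposition}\label{prop:runner}
If $\tau$ agrees with $\sigma$ on $\Pi(\sigma)$, then $\mu^\tau=\mu^\sigma$ and $\Pi(\tau)=\Pi(\sigma)$.
\end{proposition}

Since $|\Pi(\sigma)|\le k$, Theorem \ref{thm:pivot} applies with $K=k$. Its stopping condition, however, quantifies over all consistent profiles. The equality $\Pi(\tau)=\Pi(\sigma)$ lets us replace it with a simple test: stop when every runner-up of the trial is alone in its block.

\begin{theorem}\label{thm:main}
Given the students' preferences, a deterministic polynomial-time algorithm finds the student-optimal stable matching with $O(N\log k)$ priority comparisons. If priorities are separate and the orders on both sides are hidden, it uses $O(m\log k)$ comparisons in total.
\end{theorem}

The implied constants are absolute. The average number of comparisons per application therefore stays bounded as the number of students and the capacities grow with $k$ fixed.

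\section{Lower Bounds}\label{sec:lower}

The following bounds apply to every algorithm that always returns a stable matching, whether or not that matching is student-optimal.

\begin{theorem}\label{thm:lower}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] With separate priorities and $m\ge k$ acceptable pairs, the worst case requires at least $m-k$ comparisons. Among markets with $n$ students in which all pairs are acceptable and preferences are hidden, it requires at least $n(k-1)\ge m/2$ comparisons.
\item[(ii)] With one merit list of $n\ge k$ students, the worst case requires at least $\frac14n\log k$ priority comparisons, even if preferences are known.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:main} and part (i), the complexity for any fixed number of colleges is $\Theta(m)$, with or without complete lists. By part (ii), the bounds $O(N\log K)$ and $O(N\log k)$ in Theorems \ref{thm:pivot} and \ref{thm:main} cannot be improved in general. In particular, if preferences are given and there are at most $d$ merit lists, then $N\le dn$. For fixed $d$ and all $2\le k\le n$, the complexity is therefore $\Theta(n\log k)$.

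\section{Running Time}\label{sec:time}

Theorem \ref{thm:main} saves comparisons, but it solves a full matching problem for every trial. This can be avoided by choosing trials in which the students fall into few types. Two students have the same type if they have the same preferences and lie in the same block at each of their colleges. A trial can then be evaluated from the sizes of the types alone.

\begin{theorem}\label{thm:time}
Suppose priorities are separate and each student has at most $\ell$ acceptable colleges. The student-optimal stable matching can be computed from unsorted data in deterministic time $O(\ell m\log k)$.
\end{theorem}

The time is $O(m\log k)$ when the number of applications per student is capped by a constant, and $O(m)$ when the number of colleges is fixed.

\section{Related Literature}\label{sec:lit}

Ng and Hirschberg \cite{NH} and Segal \cite{Segal} proved quadratic lower bounds for stable marriage in query and communication models. The closest paper to ours is \cite{GNOR}, which extends these bounds to randomized algorithms and poses the question about comparisons. We know of no earlier upper bound for college admissions that is linear in $m$ and logarithmic in $k$ for arbitrary capacities.

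Descriptions of stable matchings by cutoffs appear in Balinski and S\"onmez \cite{BS} and Azevedo and Leshno \cite{AL}. Gonczarowski and Thomas \cite{GT} study how concisely the outcomes of matching mechanisms can be described and verified. The cycle in our proof of Proposition \ref{prop:runner} is a standard device, due in different forms to Irving and Leather \cite{IL} and Erdil and Ergin \cite{EE}. Our contribution is to turn such a certificate into a way of finding the matching.

The proof of Theorem \ref{thm:pivot} adapts two ideas from query complexity. The first is that certificates for different values must overlap, which underlies the classical quadratic bound on decision tree depth in terms of certificate size; see Blum and Impagliazzo \cite{BI} and the survey \cite{BdW}. The second is to spread spending over competing queries of unequal cost, as in the work of Charikar et al.\ \cite{CFGKRS} on priced information. In our setting the queries are splits, and each split creates two cheaper queries.

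When the ranks of the pivots are known, the bound $O(N\log K)$ is the classical bound for multiple selection \cite{DM}. Splitting a list at medians only as needed is the idea behind deferred data structuring \cite{KMR}. Theorem \ref{thm:time} also relies on the theory of stable allocations of Ba\"iou and Balinski \cite{BB} and on the algorithm of Dean and Munshi \cite{DMu}.

\section{Conclusion}\label{sec:concl}

Large applicant pools do not make a stable matching more expensive to find per application. The student-optimal outcome requires only $O(\log k)$ comparisons per acceptable pair, however long the rejection chains of deferred acceptance may be. This determines the comparison complexity of college admissions for any fixed number of colleges, and for any number of colleges that share boundedly many merit lists.

The remaining question concerns markets with many colleges and separate priorities. Our bounds leave a factor of order $\log k$ there, and for complete one-to-one markets this is the gap identified in \cite{GNOR}.

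\section{Appendix}

\section*{Proof of Theorem \ref{thm:pivot}}

Call a block \textbf{open} if it has at least two entries. We first prove two lemmas.

\begin{lemma}\label{lem:glue}
Let $\sigma$ and $\sigma'$ be consistent profiles, and let $\Pi$ and $\Pi'$ be sets of entries. If no open block meets both sets, then some profile agrees with $\sigma$ on $\Pi$ and with $\sigma'$ on $\Pi'$.
\end{lemma}

\begin{proof}
Let $\tau$ respect the order of the blocks, follow $\sigma$ within each block that meets $\Pi$, and follow $\sigma'$ within every other block. A comparison between different blocks has the same answer in all three profiles. A comparison within a block that meets $\Pi$ has the same answer in $\tau$ and $\sigma$. If a comparison within a block involves a member of $\Pi'$, then that block is open, so it does not meet $\Pi$. The comparison therefore has the same answer in $\tau$ and $\sigma'$.
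\end{proof}

\begin{lemma}\label{lem:budget}
Suppose $b\ge2$. The following hold for any choice of trials and any stopping rule.
\begin{enumerate}
\item[(a)] For each entry, at most $4h$ tokens in total are placed on blocks containing it.
\item[(b)] In $T$ rounds, at most $KT$ blocks are split, and their sizes sum to at most $KTb/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B_0\supset B_1\supset\cdots$ be the successive blocks containing the entry during Stage 2. Then $|B_t|\le\lceil b/2^t\rceil$, so only blocks with $t<h$ can be open. A block receives at most one token per round and is split on reaching its price. The number of tokens is therefore at most
\[
\sum_{t=0}^{h-1}\left(\frac hb\left\lceil\frac b{2^t}\right\rceil+1\right)\le\frac hb(2b+h)+h\le4h,
\]
where the last step uses $h\le b$.

(b) At most $KT$ tokens are placed. A block $B$ that is split has received at least one token and at least $h|B|/b$ tokens. Summing each of these bounds over the split blocks gives the claims.
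\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pivot}]
After an entry has taken part in $t$ splits, its block has size at most $\lceil N/2^t\rceil$. This is at most $b$ for $t=\lceil2\log K\rceil$. Stage 1 thus uses at most $cN\lceil2\log K\rceil$ comparisons. If $b=1$, we are done. Otherwise $N>K^2$, and hence $b\le2N/K^2$.

Suppose round $T$ is performed. At its start there are consistent profiles $\sigma'$ and $\sigma''$ with $F(\sigma')\neq F(\sigma'')$. Both were consistent at the start of every earlier round. Fix pivot sets $\Pi'$ and $\Pi''$ for them, each of size at most $K$.

Consider a round $t\le T$, with trial $\sigma_t$ and pivot set $\Pi_t$. The value $F(\sigma_t)$ differs from at least one of the two values, say from $F(\sigma')$. If no open block met both $\Pi_t$ and $\Pi'$, Lemma \ref{lem:glue} would give a profile $\tau$ with $F(\sigma_t)=F(\tau)=F(\sigma')$, a contradiction. So round $t$ places a token on a block containing a member of $\Pi'\cup\Pi''$.

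By Lemma \ref{lem:budget}(a), there are at most $2K\cdot4h$ such tokens, so $T\le8Kh$. The procedure therefore stops. By Lemma \ref{lem:budget}(b), Stage 2 uses at most $8cK^2b\le16cN$ comparisons. The true profile is always consistent, so the value returned is correct.
\end{proof}

\section*{Proof of Proposition \ref{prop:runner}}

Write $\mu=\mu^\sigma$, and let $r_s$ be the runner-up of $s$ at $\sigma$ whenever $D_s(\mu)\neq\emptyset$. Under $\sigma$, such a college ranks $\mu(s)$ above $r_s$, and ranks $r_s$ above the rest of $D_s(\mu)$. All these comparisons involve a member of $\Pi(\sigma)$, so they also hold under $\tau$. Thus $\mu$ is stable under $\tau$, and $r_s$ is still the highest member of $D_s(\mu)$. It remains to show that $\mu^\tau=\mu$, which then also gives $\Pi(\tau)=\Pi(\sigma)$.

Let $\nu=\mu^\tau$. Every student weakly prefers $\nu$ to $\mu$. Suppose that $J=\{i:\nu(i)\neq\mu(i)\}$ is nonempty. Every student in $J$ is matched under $\nu$. Let $U=\{\nu(i):i\in J\}$.

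\medskip\noindent\emph{Step 1: $\mu(i)\in U$ for every $i\in J$.}
For $s\in U$, the set $D_s(\mu)$ is nonempty, so $s$ is full under $\mu$. The students outside $J$ have the same assignments in both matchings. Hence $|\mu(s)\cap J|\ge|\nu(s)\cap J|$. Summing over $U$ gives
\[
\sum_{s\in U}|\mu(s)\cap J|\ge|J|,
\]
which proves the claim.

\medskip\noindent\emph{Step 2: $r_s\in J$ for every $s\in U$.}
Choose $i\in J$ with $\nu(i)=s$. Then $i\in D_s(\mu)$. If $r_s\notin J$, then $r_s\ne i$, so $s$ ranks $r_s$ above $i$ under $\tau$. Moreover, $\nu(r_s)=\mu(r_s)$ gives $r_s\in D_s(\nu)$. This contradicts the stability of $\nu$.

\medskip\noindent\emph{Step 3: an improvement of $\mu$.}
By Steps 1 and 2, the map $s\mapsto\mu(r_s)$ sends $U$ into itself. It therefore has a cycle $s_1,\dots,s_p$ of distinct colleges, with $\mu(r_{s_j})=s_{j+1}$ and indices taken modulo $p$. The students $r_{s_j}$ are distinct because they attend distinct colleges. Move each $r_{s_j}$ to $s_j$, and call the resulting matching $\mu'$.

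Every college keeps its number of students, and every student who moves is strictly better off. Hence $D_s(\mu')\subseteq D_s(\mu)$ for all $s$. A college outside the cycle keeps the same students. For a college $s$ on the cycle,
\[
\mu'(s)\subseteq\mu(s)\cup\{r_s\}\qquad\text{and}\qquad D_s(\mu')\subseteq D_s(\mu)\setminus\{r_s\}.
\]
In both cases, if $D_s(\mu')\neq\emptyset$, then $s$ is full and, under $\sigma$, ranks $\mu'(s)$ above $D_s(\mu')$. So $\mu'$ is stable under $\sigma$, contradicting the student-optimality of $\mu$. \qed

\section*{Proof of Theorem \ref{thm:main}}

Let $\sigma^*$ be the true profile, and run Stage 1 with $K=k$. If $b=1$, the profile is known and we run deferred acceptance. Otherwise, repeat the following. Choose a consistent trial $\sigma$ and compute $\mu^\sigma$ and $\Pi(\sigma)$. If no member of $\Pi(\sigma)$ lies in an open block, return $\mu^\sigma$. If some member does, perform a round with the pivot set $\Pi(\sigma)$.

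When the algorithm returns, every comparison involving $\Pi(\sigma)$ is between different blocks. Hence $\sigma^*$ agrees with $\sigma$ on $\Pi(\sigma)$, and Proposition \ref{prop:runner} gives $\mu^\sigma=\mu^{\sigma^*}$.

We claim that in each round some open block meets both $\Pi(\sigma)$ and $\Pi(\sigma^*)$. If not, Lemma \ref{lem:glue} gives a profile $\tau$ that agrees with $\sigma$ on $\Pi(\sigma)$ and with $\sigma^*$ on $\Pi(\sigma^*)$. Applying Proposition \ref{prop:runner} twice yields
\[
\Pi(\sigma)=\Pi(\tau)=\Pi(\sigma^*).
\]
Since the algorithm did not return, this common set meets an open block, a contradiction.

Each round thus places a token on a block containing one of the at most $k$ members of $\Pi(\sigma^*)$. By Lemma \ref{lem:budget}, there are at most $4kh$ rounds and at most $4k^2h$ splits in Stage 2, and the split blocks have total size at most $4k^2b\le8N$. Together with Stage 1, this is $O(N\log k)$ comparisons. Each trial is evaluated in polynomial time by deferred acceptance.

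Finally, sorting the students' preferences takes $O(m\log k)$ comparisons, and $N=m$ when priorities are separate. \qed

\section*{Proof of Theorem \ref{thm:lower}}

(i) Identifying the highest of $t$ items requires $t-1$ comparisons among them, since an item that has lost no comparison could be the highest.

For the first bound, give each of $m$ students one acceptable college, and give each college one seat and at least one applicant. The only stable matching assigns to each college its highest applicant. Finding it requires $m-k$ comparisons.

For the second bound, let all pairs be acceptable and give each college $n$ seats. The only stable matching assigns each student to her favorite college. Finding it requires $n(k-1)$ comparisons.

(ii) Let every student rank the colleges in the order $s_1,\dots,s_k$. Choose capacities in $\{\lfloor n/k\rfloor,\lceil n/k\rceil\}$ that sum to $n$. The only stable matching assigns the highest $q_{s_1}$ students to $s_1$, the next $q_{s_2}$ to $s_2$, and so on. Every matching that fills all seats arises in this way from some order.

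Fix $\lfloor n/k\rfloor$ disjoint groups of $k$ students. Assigning each group bijectively to the colleges, and the remaining students in a fixed way, produces $(k!)^{\lfloor n/k\rfloor}$ distinct matchings that fill all seats. An algorithm with at most $T$ comparisons has at most $2^T$ outputs. Since $k!\ge k^{k/2}$ and $\lfloor n/k\rfloor\ge n/(2k)$, we obtain $T\ge\frac14n\log k$. \qed

\section*{Proof of Theorem \ref{thm:time}}

We use the following published result. A \emph{stable allocation problem} is a bipartite graph between types and colleges, in which each vertex has a positive size and strictly ranks its neighbors. An allocation puts nonnegative amounts on the edges, with the total at each vertex at most its size. A vertex \emph{wants} a neighbor if its total is below its size or it has a positive amount with a neighbor it ranks lower. An allocation is stable if no two neighbors want each other.

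There is a stable allocation in which every type's vector of amounts, listed in its order of preference, is lexicographically largest among all stable allocations. This \emph{type-optimal} allocation is integral when the sizes are integers \cite{BB}. For a graph with $V$ vertices and $M$ edges, it can be computed in $O(V+M\log V)$ time \cite{DMu}.

Put $H=\lceil\log m\rceil$ and $Q=(8k^2H)^\ell$.

\medskip\noindent\emph{Step 1: the case $m<Q^4$.}
Let $y=\log m\ge1$. Since $H\le2y$ and $\log k\ge1$,
\[
y<4\ell\log(16k^2y)\le24\ell\log k+4\ell\log y.
\]
So either $y<48\ell\log k$ or $y<8\ell\log y$. In the second case, $\log y\le2\sqrt y$ gives $y<(16\ell)^2\le k^{10}$, and hence $y<80\ell\log k$. In both cases, sorting and deferred acceptance take time $O(m\log m)=O(\ell m\log k)$.

Assume from now on that $Q^4\le m$. In particular, $m>k^2$ and $b\ge2$. Sort the students' preferences and run Stage 1, which takes $O(m\log k)$ time. We implement the rest of the algorithm in the proof of Theorem \ref{thm:main} as follows.

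\medskip\noindent\emph{Step 2: maintaining types.}
The type of a student is the sequence of blocks containing her entries, listed in her order of preference. Since priorities are separate, a block identifies its college. Students of one type therefore have the same preferences.

Every block created in Stage 1 has at least $b/2$ entries. That stage thus ends with at most $k+2m/b\le3k^2$ blocks, and Stage 2 adds at most $4k^2h$. There are never more than $7k^2H$ blocks, and hence never more than $Q$ types.

After Stage 1, group the students by type using a trie whose nodes store their children in balanced search trees. This takes $O(m\log k)$ time. For each type, store its sequence of blocks, its members, and its size. For each student, store her type. For each block, store the number of entries above it.

A split of $B$ affects only the types whose sequence contains $B$, and all members of those types have entries in $B$. The records can therefore be updated in $O(\ell|B|)$ time. The blocks split in Stage 2 have total size at most $8m$, so all these splits and updates take $O(\ell m)$ time.

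\medskip\noindent\emph{Step 3: evaluating a trial.}
Number the current types arbitrarily. As the trial $\sigma$, order each block by type number, and order students of the same type by a fixed index. We do not write out $\sigma$. At each of their colleges, the members of a type are consecutive and appear in the same order. So $\sigma$ induces a stable allocation problem in which the size of a type is its number of members and the size of a college is its capacity.

For a matching $\mu$, let $x(\mu)$ record the number of students of each type at each college. If $\mu$ is stable under $\sigma$, then $x(\mu)$ is stable. Indeed, if a type wants $s$, one of its members lies in $D_s(\mu)$. Then $s$ is full and admits no student of a lower type, so it does not want that type.

Conversely, let $x$ be an integral stable allocation. Form a matching $\mu_x$ by taking the members of each type from highest priority to lowest and assigning them to colleges from best to worst, in the amounts given by $x$. Any remaining members are unmatched. If $i\in D_s(\mu_x)$, then her type wants $s$. So $s$ is full and admits no student of a lower type. By construction, the students of her own type at $s$ rank above her. Hence $\mu_x$ is stable under $\sigma$.

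Now let $x$ be type-optimal. Every student weakly prefers $\mu^\sigma$ to $\mu_x$. If one strictly preferred it, the vector of her type in $x(\mu^\sigma)$ would be lexicographically larger than in $x$, which is impossible. Therefore $\mu^\sigma=\mu_x$.

It follows that $s$ has a runner-up exactly when some type wants $s$ under $x$, and that the runner-up belongs to the highest such type. We can thus read off from $x$ the blocks that meet $\Pi(\sigma)$. This is all that is needed to test the stopping condition and to place the tokens.

\medskip\noindent\emph{Step 4: total time.}
Each allocation problem has at most $Q+k$ vertices and $\ell Q$ edges, where $\ell\le k\le Q$. Building it from the records, solving it, and finding the blocks of the runners-up take $O(Q^3)$ time. There are at most $4kh+1\le Q$ trials, so together they take $O(Q^4)=O(m)$ time. We write out $\mu_x$ only for the last trial, in $O(m)$ time, by scanning the students in index order. The total time is $O(\ell m\log k)$, and the output is correct by the proof of Theorem \ref{thm:main}. \qed

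\end{document}
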